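# Equation-of-state-independent bounds on Neutron Star Mass-Radius relations in the Kiselev Quintessence scenario

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how Kiselev quintessence moves the mass-radius curve of a neutron star, for an arbitrary smooth barotropic equation of state. Campitelli and Mastrototaro found numerically, for one equation of state, that the curve does not move. We prove that it does, by an amount controlled by the quintessence mass $M_q$ inside the star. To first order, the maximum mass changes by $\delta M$ with

$$\Big[1-\tfrac98(3+\omega_q)\tfrac MR\Big]M_q<\delta M<4M_q .$$

This follows from a two-sided bound on the radius of every stable star, in which both constants are optimal. The maximum mass rises for all $-1\le\omega_q<-1/3$ if and only if the heaviest star has $R\ge3M$. We also prove a lower bound at finite quintessence amplitude. Finally, we derive the reported mimetic effect from the regularised equations in which it was observed.

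## I. Introduction

The expansion of the Universe is accelerating [1,2]. One may account for this by modifying General Relativity (GR), or by adding a dark energy component such as quintessence. In the second case it is natural to ask what that component does near a compact object.

Kiselev [3] gave a static, spherically symmetric model with two parameters: a state parameter $-1<\omega_q<-1/3$ and an amplitude $c$. Its source is an anisotropic fluid rather than a cosmological scalar field [4], but we keep the customary name. We also allow $\omega_q=-1$, which is a cosmological constant $\Lambda=3c$.

Neutron stars (NS) test the model through their mass-radius relation. Campitelli and Mastrototaro [5] integrated generalised Tolman–Oppenheimer–Volkoff (TOV) equations for the BSk22 equation of state (EoS), with $\omega_q=-0.4$ and $-0.9$. They found that stars slide along an unchanged curve, and concluded that this *mimetic effect* hides quintessence from mass-radius observations.

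Other numerical studies treat a chameleon version of the Kiselev model [6], a cosmological constant [7], and other dark energy fluids [8–10], each for selected EoS. Linearised TOV equations have been used to compute the response to a change of EoS [11,12]. The effect of dark energy on the onset of collapse has been treated perturbatively for supermassive stars, which are $n=3$ polytropes [13]. We know of no earlier bound on the displacement of the curve that holds for every EoS.

This paper derives such bounds analytically. The Wronskian method, the enthalpy variable [14], the rescaling of a string cloud [15] and Buchdahl's estimate [16] are standard tools. The new steps are a monotone quantity that gives the optimal upper bound, a pointwise inequality valid at finite $c$, and a sign property of the response kernel.

In Sec. II we set up the TOV equations, prove the bounds and explain the result of Ref. [5]. Section III contains our conclusions.

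## II. TOV equations and mass-radius bounds in a quintessence background

We use geometric units and the line element

$$ds^2=e^{\nu(r)}dt^2-e^{\lambda(r)}dr^2-r^2d\Omega^2 .$$

The baryons form a perfect fluid with energy density $\rho$ and pressure $P$. The quintessence has density $\rho_q$ and radial pressure $-\rho_q$. It is separately conserved, so its tangential pressure is $-\rho_q-r\rho_q'/2$. We write its enclosed mass as

$$m_q(r)=\int_0^r4\pi a^2\rho_q\,da=\frac c2\,r\varphi(r),\qquad s\equiv-3\omega_q\in(1,3].$$

The Kiselev profile is $\varphi=r^{s-1}$. Theorem 1 covers, more generally, any positive $C^1$ profile with

$$s-1\le r\varphi'/\varphi\le2. \tag{1}$$

We take $c\ge0$. First-order inequalities hold for $c<0$ with their directions reversed.

Let $h=\int_0^P dP/(\rho+P)$ be the enthalpy. The EoS is any function $\rho(h)\in C^1[0,\infty)$ with surface density $\rho_R\equiv\rho|_{h=0}\ge0$ and with $\rho_h\equiv d\rho/dh>0$ for $h>0$. We impose no bound on the sound speed, so arbitrarily steep smoothed phase transitions are allowed. The Einstein equations give

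$$m'=4\pi r^2\rho,\qquad h'=-g,\qquad g\equiv\frac{\nu'}2=\frac{m+4\pi r^3P}{r^2f}-\frac{c\varphi'}{2f},\qquad f\equiv e^{-\lambda}=1-\frac{2m}r-c\varphi . \tag{2}$$

A *star* is a solution with $m(0)=0$ and $h(0)=h_c>0$ for which $h$ first vanishes at a finite radius $R$, with $f>0$ on $[0,R]$ and $g(R)>0$. We normalise $e^{\nu(R)}=f(R)$ and define

$$M_b=m(R),\qquad M_q=m_q(R),\qquad M=M_b+M_q,\qquad \bar\rho=\frac{3M_b}{4\pi R^3}.$$

As in Ref. [5], $M$ is the total enclosed mass.

Since $\varphi'$ is integrable at the centre, the integral form of Eq. (2) is a contraction for small $r$. The zero of $h$ at $R$ is simple. Hence $R$ and $M$ are $C^1$ functions of $(h_c,c)$.

### Stable stars

A dot denotes $\partial/\partial h_c$. Set

$$y=\dot m,\qquad \eta=\dot h,\qquad x=rg,\qquad \sigma=e^{(\nu+\lambda)/2}.$$

From Eq. (2),

$$\frac{\partial g}{\partial m}=\frac{1+2x}{r^2f},\qquad \frac{\partial g}{\partial h}=\frac{4\pi r(\rho+P)}f=\frac{\sigma'}\sigma .$$

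It is convenient to introduce

$$u=-\sigma\eta,\qquad Z=\frac{\sigma y}f,\qquad Y=e^\nu Z=\sigma^3y .$$

The linearised equations and the surface conditions are then

$$y'=4\pi r^2\rho_h\eta,\qquad u'=\frac{(1+2x)Z}{r^2},\qquad y(0)=0,\quad\eta(0)=1, \tag{3}$$

$$\dot R=\frac{\eta(R)}{g(R)},\qquad \dot M_b=y(R)+4\pi R^2\rho_R\dot R . \tag{4}$$

We call a star *stable* if $y>0$ on $(0,R)$ and $\dot M_b\ge0$. This includes marginal stability. In GR, $-y/[4\pi r^2(\rho+P)]$ is the zero-frequency solution of the radial pulsation equation, and our condition is the usual node criterion for the absence of a growing barotropic mode [17,18]. For $c>0$ we use it as the definition.

Stability persists along a sequence for as long as $\dot M_b>0$. Indeed, $y>0$ near the centre and interior zeros of $y$ are simple, so a zero can enter only through the surface. At that moment $y(R)=0$ and $\eta(R)<0$, and Eq. (4) gives $\dot M_b\le0$.

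The motion of the mass-radius curve transverse to itself is measured by

$$J=\dot M\,\partial_cR-\dot R\,\partial_cM .$$

If the curve were independent of $c$, then $J$ would vanish identically. A *turning point* is a star with $\dot M=0$. At a strict maximum of the mass, $\partial_cM$ is the rate of change of the maximum mass.

### Two identities

Suppose $m_q$ depends on a parameter $t$, with $\partial_tm_q=r\varphi/2$. At fixed $m$ and $h$, Eq. (2) gives $-\partial_tg=(\varphi'-\varphi\nu')/(2f)$. The linearised equations therefore imply

$$\big[\sigma(y\,\partial_th-\eta\,\partial_tm)\big]'=\tfrac12Z(\varphi'-\varphi\nu').$$

The bracket vanishes at $r=0$. Integrating, and using Eq. (4) and its analogue for $\partial_t$, we obtain

$$g(R)\big(\dot M_b\,\partial_tR-\dot R\,\partial_tM_b\big)=W[\varphi]\equiv\frac12\int_0^RZ(\varphi'-\varphi\nu')\,dr=\frac12\int_0^RY\,d(\varphi e^{-\nu}). \tag{5}$$

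We write $W$ for $W[\varphi]$. Since $M=M_b+cR\varphi(R)/2$,

$$J=\frac W{g(R)}-\frac12R\varphi(R)\dot R . \tag{6}$$

The second identity comes from a scaling. Add a string cloud to the Kiselev profile, so that $m_q=(\epsilon r+cr^s)/2$, and let $\ell=\sqrt{1-\epsilon}$. If $(m,h)$ solves Eq. (2) with parameters $(0,\ell^{s-3}c)$, substitution shows that $(\ell^3m(r/\ell),\,h(r/\ell))$ solves it with parameters $(\epsilon,c)$. Hence, at $\epsilon=0$,

$$\partial_\epsilon R=-\tfrac12R+\tfrac12(3-s)c\,\partial_cR,\qquad \partial_\epsilon M_b=-\tfrac32M_b+\tfrac12(3-s)c\,\partial_cM_b .$$

Applying Eq. (5) with $t=\epsilon$, for which $\varphi=1$, gives

$$\Delta\equiv g(R)\big(R\dot M_b-3M_b\dot R\big)=-2W[1]+(3-s)cW . \tag{7}$$

For a stable GR star this says that $\Delta=\int_0^RZ\nu'\,dr>0$. Thus $\bar\rho$ increases along a stable branch and can be used to label its stars. Also, $\dot R<0$ at a stable turning point.

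At fixed $\bar\rho$ we have $\partial_cM_b=3M_b\,\partial_cR/R$, so Eq. (5) becomes

$$\left.\frac{\partial\ln R}{\partial c}\right|_{\bar\rho,\;c=0}=\frac W\Delta=\frac{\int_0^RZ(\varphi'-\varphi\nu')\,dr}{2\int_0^RZ\nu'\,dr}. \tag{8}$$

### Bounds for every equation of state

We write $\delta=c\,\partial_c|_{c=0}$ for the first-order change, with $c>0$ and $M_q=cR\varphi(R)/2$.

**Theorem 1.** *Let a GR star be stable, and let the profile satisfy Eq. (1). At fixed $\bar\rho$,*

$$-\frac{9-s}8\,\frac{M_q}R<\frac{\delta R}R<\frac{M_q}M . \tag{9}$$

*If the star is a turning point, then*

$$\Big[1-\frac{3(9-s)}8\,\frac MR\Big]M_q<\delta M<4M_q . \tag{10}$$

*For the Kiselev profile with any $s\in(1,3]$, both constants in Eq. (9) and the constant 4 in Eq. (10) are optimal.*

*Proof.* At fixed $\bar\rho$ we have $\delta M=3M\,\delta R/R+M_q$. At a turning point, $\delta M$ does not depend on how $h_c$ is varied. So Eq. (10) follows from Eq. (9).

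In the rest of the proof the background has $c=0$. Then $\rho$ and $m/r^3$ decrease outwards.

*Lower bound.* We first show that $x<4$, following Buchdahl [16]. With $\zeta=e^{\nu/2}$, the field equations give

$$\Big(\frac{\sqrt f\,\zeta'}r\Big)'=\frac{\zeta}{\sqrt f}\Big(\frac m{r^3}\Big)'\le0 .$$

Fix $r$ and write $f=f(r)$. For $a<r$ we have $f(a)\le1-(1-f)a^2/r^2$. Hence

$$\zeta(r)>\zeta(r)-\zeta(0)\ge\frac{\sqrt f\,\zeta'(r)}r\int_0^r\frac{a\,da}{\sqrt{1-(1-f)a^2/r^2}}=\frac{r\zeta'(r)\sqrt f}{1+\sqrt f}.$$

This means $x<1+1/\sqrt f$. Since also $x\ge(1-f)/(2f)$, we get $\sqrt f>1/3$ and $x<4$.

Thus $\nu'<8/r$, and Eq. (1) gives $\varphi'>(s-1)\varphi\nu'/8$. Therefore

$$\varphi'-\varphi\nu'>-\frac{9-s}8\,\varphi(R)\,\nu' .$$

Inserting this in Eq. (8), with $Z>0$, proves the lower bound.

*Upper bound.* We must show that

$$2W<\frac RM\,\varphi(R)\,\Delta . \tag{11}$$

By Eq. (3), $u$ increases strictly from $u(0)<0$. Wherever $u<0$, both $y$ and $\sigma$ increase, and so does $Y$. There are two cases.

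*Case $u(R)\le0$.* Here $Y$ increases on all of $[0,R]$. Put $E(a)=e^{\nu(R)-\nu(a)}\ge1$. Writing $Y(r)=\int_0^rdY$ and exchanging the order of integration,

$$2W=e^{-\nu(R)}\int_0^R\big[\varphi(R)-\varphi(a)E\big]\,dY(a),\qquad \Delta=e^{-\nu(R)}\int_0^R(E-1)\,dY(a).$$

Equation (1) gives $\varphi(a)\ge\varphi(R)a^2/R^2$. Also $\nu'>2m/r^2\ge2Mr/R^3$, which gives $E-1>(M/R)(1-a^2/R^2)$ for $a<R$. Hence

$$\varphi(R)-\varphi(a)E\le\varphi(R)\Big(1-\frac{a^2}{R^2}\Big)<\frac RM\varphi(R)(E-1),$$

and Eq. (11) follows.

*Case $u(R)>0$.* This case includes the turning points. Let $r_1$ be the zero of $u$, and define

$$D=m+4\pi r^3P,\qquad U=\frac{4\pi r^3(\rho+P)}D,\qquad p=\frac{4\pi r^3P}D .$$

Since $4\pi r^3\rho\le3m$, we have $0\le U\le3$ and $0\le p\le1$.

The background equations give $\sigma'/\sigma=xU/r$, $f'/f=2x(1-U)/r$ and $rD'/D=U+2p-xU$. Together with Eq. (3), these yield

$$Z'=\frac{4\pi r^4\rho'}D\,u+\frac xr(3U-2)Z, \tag{12}$$

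$$(rU)'=\frac{4\pi r^4\rho'}D+U(4-U-2p+xU-x).$$

Now define

$$\psi=Z-rUu,\qquad V=\psi+3ru .$$

The terms containing $\rho'$ cancel in the derivatives:

$$\psi'=\big[x(U-2)-U\big]\frac\psi r-(4-2p+x)\,Uu, \tag{13}$$

$$V'=\big[3-U+x(U+4)\big]\frac\psi r+\big[3-U+U(2p+5x)\big]u . \tag{14}$$

At the surface, Eq. (4) gives

$$\psi(R)=\frac{\dot M}{f(R)}\ge0,\qquad V(R)=\frac{R\dot M-3M\dot R}{Rf(R)}=\frac RM\,\Delta .$$

On $[r_1,R]$ the last term of Eq. (13) is nonpositive. Integrating inwards from $R$ shows that $\psi\ge0$ there. Both brackets in Eq. (14) are nonnegative, so $V$ is nondecreasing. Since $U\le3$,

$$Z\le V\le V(R)\qquad\text{on }[r_1,R]. \tag{15}$$

On $[0,r_1]$ the function $Y$ increases, so integration by parts gives

$$\int_0^{r_1}Y\,d(\varphi e^{-\nu})<Z(r_1)\varphi(r_1)\le V(R)\varphi(r_1).$$

On $[r_1,R]$, Eq. (15) gives

$$\int_{r_1}^RZ(\varphi'-\varphi\nu')\,dr\le V(R)\big[\varphi(R)-\varphi(r_1)\big].$$

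The sum of these two inequalities is Eq. (11).

*Optimality in Eq. (9).* Take $\rho=\rho_1+\tau\chi(h)$ with $\chi'>0$, and let $\tau\to0$ at fixed $h_c$. The star tends to the uniform Schwarzschild star, and

$$\eta\to\frac{\sigma(0)}{\sigma}>0,\qquad \frac y\tau\to\int_0^r4\pi a^2\chi'(h)\,\eta\,da .$$

These stars are therefore stable for small $\tau$. The ratio in Eq. (8) is unaffected by the normalisation of $Z$.

If $\chi'$ concentrates at $h=0$, the weight $Z$ concentrates at $r=R$, and

$$\frac W\Delta\to\frac{\varphi(R)}2\Big[\frac{s-1}{2x(R)}-1\Big].$$

As $M/R\to4/9$ we have $x(R)=M/(R-2M)\to4$. This gives the lower constant.

If instead $\chi'$ concentrates at $h=h_c$, the limiting $y/\tau$ is constant on $(0,R]$. Now let $M/R\to0$. Then $Z$ is constant to leading order and $\nu(R)-\nu(0)\sim M/R$. So $W/\Delta\sim R\varphi(R)/(2M)$, which gives the upper constant.

*Optimality of the constant 4.* Let $\rho\to\rho_1$ and $\rho_h\to0$ for $h\le h_1$, and let the density double across a thin interval above $h_1$. We use Seidov's criterion [19]: if the density jumps by a factor greater than $\frac32(1+P/\rho_1)$, then $M$ decreases as soon as a core of the dense phase appears. For small $h_1$, the factor 2 qualifies.

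The star with $h_c=h_1$ is stable. By continuity in the EoS, the smoothed sequences then reach a first turning point, which is stable and has an arbitrarily small core.

Outside that core, Eqs. (3) and (4) show that $y/u(R)$ tends to a positive constant. The convergence is dominated, because Eq. (15) and the monotonicity of $Y$ on $[0,r_1]$ give $Y\le V(R)=3Ru(R)$ everywhere. This is the situation of constant $y$ just treated. Letting $h_1\to0$ gives $\delta M/M_q\to4$. ∎

As a check, consider a Newtonian $n=1$ polytrope with $s=3$. Here $y\propto m$, and Eq. (8) gives $\delta R/R=(6/\pi^2)M_q/M$. The same value follows from the exact solution $h=3c/k^2+A\sin(kr)/(kr)$ of $\nabla^2h+k^2h=3c$.

The heaviest BSk22 star has $M\simeq2.26\,M_\odot$ and $R\simeq11.2$ km [20], so $M/R\simeq0.30$. For the two values studied in Ref. [5], Eq. (10) gives

$$0.12<\frac{\delta M}{M_q}<4\quad(\omega_q=-0.4),\qquad\quad 0.29<\frac{\delta M}{M_q}<4\quad(\omega_q=-0.9).$$

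For $s=3$ the bracket in Eq. (10) is $1-9M/(4R)$, which is positive by Buchdahl's bound. A small positive cosmological constant therefore raises the maximum of $M$ for every EoS. Here $c>0$ is the de Sitter sign and $M$ includes the vacuum energy. Both conventions matter when comparing with Ref. [7], which reports a decrease.

### Finite quintessence amplitude

For $c>0$ and $s<3$, gravity is repulsive near the centre and the density is no longer monotone. A lower bound nevertheless survives.

**Theorem 2.** *For the Kiselev profile and any $c\ge0$, every stable star has $\kappa\equiv1-(3-s)M_q/R>0$ and*

$$J>-\frac{R^{s-1}}{2\kappa}\big[R\dot M+(R-3M)\dot R\big]. \tag{16}$$

*At a stable turning point,*

$$\frac{\partial M}{\partial c}>\frac{R^{s-1}(R-3M)}{2\kappa}. \tag{17}$$

*Proof.* Put $v=c\varphi(r)$ and $v_R=2M_q/R$. The conditions $g(R)>0$ and $f(R)>0$ give $M_b>(s-1)M_q$ and $R>2M$. Hence $sv_R<1$, and in particular $\kappa>0$.

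From Eq. (5),

$$W-\varphi(R)W[1]=\frac12\int_0^R\frac Zr\,\Xi\,dr,\qquad \Xi=(s-1)\varphi+2x\big[\varphi(R)-\varphi\big].$$

Clearly $\Xi>0$ wherever $x\ge0$. Where $x<0$ we have $c>0$ and $m<(s-1)m_q$. It follows that $f>1-sv>0$ and $2x>-(s-1)v/(1-sv)$. Thus

$$c\,\Xi\ge(s-1)v\,\frac{1-v_R-(s-1)v}{1-sv}\ge(s-1)v\,\frac{1-sv_R}{1-sv}>0 .$$

So $W>\varphi(R)W[1]$. Eliminating $W[1]$ with Eq. (7) gives

$$2\kappa W>-R^{s-1}\Delta .$$

Insert this in Eq. (6) and use

$$\frac{\Delta}{g(R)}=R\dot M-3M\dot R+(3-s)M_q\dot R .$$

The result is Eq. (16).

At a turning point $J=-\dot R\,\partial_cM$, so it remains to show that $\dot R<0$. For $c=0$ this was shown after Eq. (7). For $c>0$, the relation $0\le\dot M_b=-sM_q\dot R/R$ gives $\dot R\le0$. Equality would force $y(R)=\eta(R)=0$ by Eq. (4), which is impossible for a nonzero solution of Eq. (3). ∎

In particular, $J>0$ at every stable turning point with $R\ge3M$. This includes the minimum-mass end of an ordinary NS branch, where $R\gg M$. Such a branch is therefore displaced whatever its high-density EoS.

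Equation (17) can also be integrated. Let $M_{\max}(c)$ be the maximum of $M$ over a fixed compact interval of $h_c$. Suppose that for $0\le c\le c_1$ it is attained in the interior by a stable star with $M/R\le C<1/3$. The lower right derivative of $M_{\max}$ is at least $\partial_cM$ at that star. By Eq. (17) and $\kappa\le1$, this exceeds $\frac12(1-3C)(M_{\max}/C)^s$. Therefore

$$M_{\max}(c)\ge M_{\max}(0)+\frac c2\,(1-3C)\Big[\frac{M_{\max}(0)}C\Big]^s,\qquad 0\le c\le c_1 . \tag{18}$$

### When the curve can stay fixed

**Theorem 3.** *Fix a stable GR star and the Kiselev profile, and regard $J|_{c=0}$ as a function of $s$. It has at most one zero, where it changes from negative to positive. If the star is a turning point, then:*

1. *for $R\ge3M$, $\delta M>0$ for all $s\in(1,3]$;*
2. *for $R<3M$, there is a unique $s_*$ with $1<s_*<9-8R/(3M)<3$ such that $\delta M<0$ for $s<s_*$ and $\delta M>0$ for $s>s_*$.*

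*Proof.* By Eq. (3), $2W=s\int_0^RZr^{s-2}dr-\int_0^Ru'r^s\,dr$. Integrate the last term by parts and use Eqs. (4) and (6). This gives

$$g(R)J=\frac s2\int_0^RK\,r^{s-1}dr,\qquad K=\frac Zr+u .$$

Equations (3) and (12) give

$$K'=\frac{3xUZ}{r^2}-\frac{4\pi r\rho_h}f\,u .$$

We have $K(0)=u(0)<0$. The kernel $K$ increases where $u\le0$, and is positive where $u>0$. Since $u$ is increasing, $K$ changes sign at most once.

If $K$ does not change sign, then $J<0$ for all $s$. If it changes sign at $r_*$, then $K\ln(r/r_*)\ge0$, so $\int_0^RK(r/r_*)^{s-1}dr$ is strictly increasing in $s$. This proves the first statement.

At a turning point, $J$ and $\delta M$ have the same sign. Item 1 follows from Eq. (10). As $s\to1$ we have $W\to W[1]=-\Delta/2$, so $J\to|\dot R|(R-3M)/2$, which is negative when $R<3M$. By Eq. (10), $J$ is positive at $s=9-8R/(3M)$. This proves item 2. ∎

Thus, for any given stable star, the curve can be stationary at first order for at most one value of $\omega_q$.

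### Origin of the reported mimetic effect

Reference [5] uses, for $s<3$, the regularised density

$$\rho_q=\frac{\rho_{q0}}{1+(r/r_0)^{3-s}},\qquad r_0\sim10^{-18}\ \text{km}. \tag{19}$$

Here $|\rho_q|$ decreases and $r^{3-s}|\rho_q|$ increases, so Eq. (1) holds. If this fluid is conserved, Theorem 1 applies to it. Its enclosed mass obeys

$$\frac{|M_q|}{M_b}\le\frac3s\,\frac{|\rho_{q0}|}{\bar\rho}\Big(\frac{r_0}R\Big)^{3-s}.$$

For $R\simeq11$ km, the last factor is about $2\times10^{-6}$ at $\omega_q=-0.9$ and $5\times10^{-35}$ at $\omega_q=-0.4$. Even when $|\rho_{q0}|$ is comparable to the stellar density, the star contains almost no quintessence.

The slide along the curve has a separate cause. The pressure equation of Ref. [5] is

$$P'=-(\rho+P)g+\frac{(3-s)\rho_q}r . \tag{20}$$

For the Kiselev power law, the last term is cancelled in the conservation law by a term $\rho_q'$, which Eq. (20) does not contain. With the density (19), the last term is not integrable at $r=0$. The integration must therefore start at some $r_{\rm in}>0$.

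**Proposition 4.** *Start Eq. (20) at $r_{\rm in}$ with $P=P_c>0$ and $m=O(r_{\rm in}^3)$. Let $r_0\to0$ with $r_{\rm in}/r_0$ and $\rho_{q0}$ fixed, and suppose that*

$$P_*=P_c+\rho_{q0}\ln\big[1+(r_0/r_{\rm in})^{3-s}\big]>0 .$$

*Then the solution converges to the GR solution with central pressure $P_*$, locally uniformly in its interior $0<r<R$. If $\rho_R>0$, the mass and radius converge as well.*

*Proof.* Let $L=\ln[1+(r_0/r)^{3-s}]$ and $\Pi=P+\rho_{q0}L$. Equation (20) becomes exactly

$$\Pi'=-(\rho+P)g,\qquad \Pi(r_{\rm in})=P_* .$$

The term $\rho_{q0}L$ lies between $0$ and $P_*-P_c$. So, while $\Pi$ stays near $P_*$, the pressure stays in a compact subset of $(0,\infty)$, and $g=O(r)$ uniformly in $r_0$. Hence $\Pi=P_*+O(r^2)$, with a uniform Lipschitz bound, up to a radius independent of $r_0$.

At each fixed $r>0$, both $L$ and $\rho_q$ tend to zero. Every subsequential limit therefore solves the TOV integral equations with central pressure $P_*$, and that solution is unique. Continuous dependence extends the convergence outwards. If $\rho_R>0$, the zero of $P$ is simple, so $R$ and $M$ converge. ∎

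In this limit, Eq. (20) only relabels the central pressure. For any EoS, the stars slide along the GR curve, which is the behaviour reported in Ref. [5]. The size of the slide depends on the starting radius of the integration.

## III. Conclusions

We have shown that a conserved Kiselev fluid moves the NS mass-radius curve, and we have bounded the displacement independently of the EoS.

- At fixed mean density, the first-order change of radius obeys Eq. (9), whose two constants are optimal.
- The first-order change of the maximum mass is less than $4M_q$. It is positive for every $-1\le\omega_q<-1/3$ exactly when the heaviest star has $R\ge3M$.
- The increase persists at finite amplitude while the heaviest star is stable and has $R\ge3M$, by Eqs. (17) and (18).

The mimetic effect of Ref. [5] is a limiting property of the regularised equations. Their profile encloses almost no quintessence, and their extra force term shifts the central pressure.

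Two limitations remain. The upper bounds are proved only to first order in $c$. Also, all comparisons are made at fixed EoS, so we do not exclude that a different EoS could imitate the displaced curve. At the cosmological dark energy density, $M_q$ is far too small for the displacement to be measured.
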